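\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathrm M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mold}{\mathrm{Mold}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}\,}
\newcommand{\Num}{\mathsf N}

\title{The number of representations with a mold of given rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D22; Secondary 14G15, 16G20, 16S50, 20M30}

\begin{document}

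\begin{abstract}
Let $\Gamma$ be a free monoid or a free group of any fixed rank $m\ge2$. We count the $n$-dimensional representations of $\Gamma$ over $\F_q$ whose image spans an algebra of dimension $d$. In degree $2$ these numbers are polynomials in $q$. We prove that in general they are universal: the number of points of any scheme of finite type over $\Z$ is a linear combination of them, with coefficients in $\Q(q)$. The same holds for equivalence classes, for absolutely indecomposable representations, and for the $d$-dimensional subalgebras of $\M_n(\F_q)$. We also show that every affine scheme of finite type over $\Z$ is a moduli of molds.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the stratification of a representation variety by molds, in arbitrary degree. For free monoids and free groups we show that the strata are as complicated as arbitrary schemes over $\Z$, and that this can be seen from the numbers of their points alone.

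Let $\rho:\Gamma\to\M_n(k)$ be a representation of a group or a monoid over a field. The subalgebra $k[\rho(\Gamma)]$ is called the \emph{mold} of $\rho$, and its dimension is the \emph{rank} of the mold. Nakamoto's ``mold program'' is to sort all representations, semi-simple or not, by their molds, and to construct a moduli for each sort. He carried it out for the full matrix ring \cite{Nair}, for Borel molds \cite{NBorel}, and for all molds of degree $2$ \cite{Ndeg2}. One aim stated in \cite{Ndeg2} is to relate the numbers of representations over finite fields to the virtual Hodge polynomials of the moduli. For free monoids in degree $2$ this was done by Nakamoto and Torii \cite{NT}, and every count is a polynomial in $q$.

In higher degree molds move in continuous families, and the natural finite stratification is the one by rank. Fix $m\ge2$, and let $\Gamma$ be the free monoid $\Upsilon_m$ or the free group $\mathrm F_m$. We consider five families of functions of a prime power $q$:
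\begin{itemize}
\item $\Num^{\rm mold}_{n,d}$, the number of $d$-dimensional unital subalgebras of $\M_n(\F_q)$;
\item $\Num^{\rm rep}_{n,d}$, the number of representations $\Gamma\to\M_n(\F_q)$ with a mold of rank $d$;
\item $\Num^{\rm eq}_{n,d}$, the number of their equivalence classes;
\item $\Num^{\rm ind}_{n,d}$, the number of absolutely indecomposable classes among these;
\item $\Num^{\rm Sch}_{n,d}$, the number of classes having only scalar endomorphisms.
\end{itemize}
Two general polynomiality theorems are known. The sums $\sum_d\Num^{\rm eq}_{n,d}$ and $\sum_d\Num^{\rm ind}_{n,d}$ are polynomials, by Kac \cite{Kac} for $\Upsilon_m$ and by Mozgovoy and Reineke \cite{MR15} for $\mathrm F_m$. So is $\Num^{\rm eq}_{n,n^2}$, the number of absolutely irreducible classes \cite{Re06,MR15}. One might hope for the same on each stratum. Our main result says that this fails as badly as it can.

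\begin{theorem}[Theorem \ref{th:main}]\label{intro:main}
Fix $\Gamma$ and one of the five families $\Num^\ast$. For every scheme $Y$ of finite type over $\Z$ there are finitely many pairs $(n_j,d_j)$ and rational functions $\lambda_j\in\Q(q)$ such that
\[
\#Y(\F_q)=\sum_j\lambda_j(q)\,\Num^\ast_{n_j,d_j}(q)
\]
for all but finitely many prime powers $q$.
\end{theorem}

In particular the theorem applies to pairs of matrices.

\begin{corollary}[Corollaries \ref{cor:porc} and \ref{cor:hodge}]
Each of the five families contains a function which is not polynomial on residue classes. The virtual Hodge polynomials of the rank strata of the representation varieties of $\Gamma$ span those of all varieties defined over $\Q$, over the field $\Q(xy)$. In particular they are not all polynomials in $xy$.
\end{corollary}

There is a geometric counterpart, in which $\Mold_{n,d}$ denotes the moduli of molds of degree $n$ and rank $d$.

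\begin{theorem}[Theorem \ref{th:moduli}]\label{intro:moduli}
For every affine scheme $Y$ of finite type over $\Z$ there are $n,d$, a $\PGL_n$-stable open subscheme $\mathcal U\subseteq\Mold_{n,d}$, and a smooth surjection $\mathcal U\to Y$ whose geometric fibres are the $\PGL_n$-orbits. The moduli of representations of $\Gamma$ with mold in $\mathcal U$ exists as an algebraic space, and it is smooth and surjective over $Y$.
\end{theorem}

Theorem \ref{intro:moduli} belongs to the line of Mn\"ev's universality theorem \cite{Mnev} and Vakil's Murphy's law \cite{Vakil}, and its proof is of the usual kind. The model for Theorem \ref{intro:main} is the theorem of Belkale and Brosnan on graph hypersurfaces \cite{BB}; see also \cite{HP} on pattern groups. In those works a function is attached to every graph or poset, so a configuration can be written into the index. Here the index consists of two integers. Each function is a sum over all molds of a given degree and rank, and the contribution of a complicated piece could be cancelled by other pieces. Thus Theorem \ref{intro:moduli} does not imply Theorem \ref{intro:main}.

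We exclude such cancellation as follows. A mold of codimension $O(n)$ in $\M_n$ has one very large simple factor. Shrinking that factor to size $1$ gives a small algebra with a marked idempotent. By letting $n$ vary, we can solve a linear system for the numbers of such small algebras with prescribed numerical invariants. Each repetition adds a mark and further invariants, until the invariants describe a configuration of points and lines. When the number of generators is fixed, the system is invertible because the number of absolutely irreducible representations satisfies no linear $q$-difference equation in the degree.

The degrees produced by the proof are very large. We do not determine the least degree in which polynomiality fails.

\medskip

The paper is arranged in the following way. \S2 fixes notation and recalls what we need about absolutely irreducible representations. \S3 studies the probability of generating a finite algebra. \S4 introduces marked molds and contains the main induction. \S5 treats configurations of points and lines. Theorem \ref{intro:main} is proved in \S6, and Theorem \ref{intro:moduli} in \S7.

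\section{Preliminaries}

From now on $m\ge2$ is fixed and $\Gamma$ is $\Upsilon_m$ or $\mathrm F_m$. Subalgebras contain the identity. Except in \S7, $k$ denotes $\F_q$.

\begin{definition}[\cite{NBorel}]
A \emph{mold} of degree $n$ and rank $d$ on a scheme $S$ is a subalgebra of $\M_n(\mathcal O_S)$ which is a subbundle of rank $d$. Molds are represented by a closed subscheme $\Mold_{n,d}$ of a Grassmannian over $\Z$. We write $\Rep_n(\Gamma)_{{\rm rk}\,d}$ for the scheme of representations whose image generates a mold of rank $d$.
\end{definition}

Let $\mathcal A$ be the universal mold. It is an open condition for $m$ sections of $\mathcal A$ to generate it, and also for them to be invertible. Hence $\Rep_n(\Gamma)_{{\rm rk}\,d}$ is open in the total space of $\mathcal A^{\oplus m}$, and the morphism
\begin{equation}\label{eq:smooth}
\Rep_n(\Gamma)_{{\rm rk}\,d}\longrightarrow\Mold_{n,d}
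\end{equation}
is smooth.

\begin{definition}
Let $\mathcal F$ be the space of $\Q$-valued functions on the set of prime powers, two functions being identified when they agree outside a finite set. It is a vector space over $\Q(q)$.
\end{definition}

\begin{definition}
For a finite-dimensional $k$-algebra $B$, put
\[
\pi_\Gamma(B)=|B|^{-m}\cdot\#\{\rho:\Gamma\to B\mid k[\rho(\Gamma)]=B\}.
\]
The zero algebra is allowed, and $\pi_\Gamma(0)=1$.
\end{definition}

The inverse of a unit $x\in B$ is a polynomial in $x$. So for $\mathrm F_m$ we are counting the $m$-tuples of units which generate $B$ as an algebra.

We treat the five families together. Let $\pi$ be either $\pi_\Gamma$ or the constant function $1$. Let $\chi$ be a $\Q$-valued function on isomorphism classes of finite-dimensional $\F_q$-algebras, given for every $q$, with $\chi(\F_q)=1$. Denote by $C(A)$ the centralizer of a mold $A$, and put
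\begin{equation}\label{eq:T}
T_{n,d}(q)=\sum_{A\in\Mold_{n,d}(\F_q)}\chi(C(A))\,\pi(A).
\end{equation}

\begin{lemma}\label{lem:five}
For each of the five families there is a choice of $\pi$ and $\chi$ such that $\Num^\ast_{n,d}$ is a nonzero $\Q(q)$-multiple of $T_{n,d}$ for all $n,d$.
\end{lemma}

\begin{proof}
For $\Num^{\rm mold}$ take $\pi=1$ and $\chi=1$. In the other cases take $\pi=\pi_\Gamma$. With $\chi=1$ we have $\Num^{\rm rep}_{n,d}=q^{md}T_{n,d}$. A representation with mold $A$ has endomorphism algebra $C(A)$, so its class has $|\GL_n(k)|/|C(A)^\times|$ elements. Hence $\chi(C)=|C^\times|/(q-1)$ gives $\Num^{\rm eq}_{n,d}=q^{md}T_{n,d}/|\PGL_n(k)|$. For $\Num^{\rm ind}$ and $\Num^{\rm Sch}$, multiply this $\chi$ by the indicator function of the condition $C/\rad C=k$, respectively $C=k$.
\end{proof}

Let $s_N(q)$ be the number of classes of absolutely irreducible representations of $\Gamma$ of degree $N$ over $\F_q$. We use the following results, in which $\mu$ is the M\"obius function.

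\begin{theorem}[Reineke, Mozgovoy--Reineke]\label{th:MR}
The function $s_N(q)$ is a polynomial in $q$. For $N\ge2$ it is divisible by $(q-1)^a$, and the quotient has the value $\nu_N$ at $q=1$, where $a$ and $\nu_N$ are as follows.
\begin{enumerate}
\item For $\Gamma=\Upsilon_m$, $a=1$ and $\nu_N=\frac1N\sum_{e\mid N}\mu(e)m^{N/e}$, the number of primitive necklaces \cite{Re06,Re09,MR09}.
\item For $\Gamma=\mathrm F_m$, $a=m$ and $\nu_N=\mu(N)N^{m-2}$ \cite{MR15}.
\end{enumerate}
\end{theorem}

The group $\PGL_N(k)$ acts freely on the absolutely irreducible representations. Therefore
\begin{equation}\label{eq:piN}
\pi_N:=\pi_\Gamma(\M_N(k))=s_N(q)\,|\PGL_N(k)|\,q^{-mN^2}\in\Q(q).
\end{equation}

\section{The probability of generating an algebra}

The first two lemmas are the analogue for algebras of the method of Gasch\"utz \cite{Gaschutz}; compare \cite{KMP}. We include the proofs.

Let $B$ be a finite-dimensional $k$-algebra with radical $J$. The algebra $\bar B=B/J$ is separable. Hence the $\bar B$-bimodule $\Omega=J/J^2$ is semi-simple, say $\Omega\cong\bigoplus_i\Omega_i^{\oplus a_i}$ with pairwise non-isomorphic simple $\Omega_i$. Let $K_i$ be the finite field of bimodule endomorphisms of $\Omega_i$, and put
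\[
h_i=|\Omega_i|^{m-1}\cdot\#\{z\in\Omega_i\mid bz=zb\text{ for all }b\in\bar B\}.
\]

\begin{lemma}\label{lem:gaschutz}
We have
\[
\pi_\Gamma(B)=\pi_\Gamma(\bar B)\prod_i\prod_{t=0}^{a_i-1}\Bigl(1-\frac{|K_i|^t}{h_i}\Bigr).
\]
\end{lemma}

\begin{proof}
A subalgebra which maps onto $B/J^2$ equals $B$, and every lift of a unit of $\bar B$ is a unit. So we may assume $J^2=0$, and then $B=\bar B\oplus\Omega$ by Wedderburn's theorem. Fix generators $x_1,\dots,x_m$ of $\bar B$. For $y\in\Omega^m$ let $D$ be the subalgebra generated by the $x_j+y_j$.

Since $D$ maps onto $\bar B$, the intersection $D\cap\Omega$ is a sub-bimodule. Thus $D\ne B$ if and only if some nonzero bimodule map $f:\Omega\to\Omega_i$ vanishes on $D\cap\Omega$. This says that the image of $D$ in $\bar B\oplus\Omega_i$ is the graph of a derivation. Derivations of a separable algebra are inner. So the condition is that $(f(y_j))_j$ lie in
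\[
I_i=\{(x_jz-zx_j)_j\mid z\in\Omega_i\}\subseteq\Omega_i^m .
\]
The $K_i$-vector space $\Omega_i^m/I_i$ has $h_i$ elements. We conclude that $D=B$ if and only if, for every $i$, the $a_i$ components of $y$ are $K_i$-linearly independent in $\Omega_i^m/I_i$. The proportion of such $y$ is the stated product.
\end{proof}

\begin{lemma}\label{lem:product}
If $B_1$ and $B_2$ are semi-simple and have no isomorphic simple factors, then $\pi_\Gamma(B_1\times B_2)=\pi_\Gamma(B_1)\pi_\Gamma(B_2)$.
\end{lemma}

\begin{proof}
Let $D\subseteq B_1\times B_2$ be a subalgebra mapping onto both factors. A maximal ideal of $D$ containing both kernels would give a common simple quotient. So the kernels are comaximal, and $D=B_1\times B_2$.
\end{proof}

The next proposition is what allows us to keep $m$ fixed. The passage to $q=1$ in its proof is a known device for $q$-difference equations; see \cite{GV}.

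\begin{proposition}\label{prop:indep}
Let $\Sigma$ be a finite set of pairs of integers $(v,j)$ with $0\le v\le v_0$, and let $n_0\ge v_0+2$. The sequences
\[
(\pi_{n-v}\,q^{jn})_{n\ge n_0},\qquad (v,j)\in\Sigma,
\]
are linearly independent over $\Q(q)$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:GL}
\frac{|\GL_n(k)|}{|\GL_{n-v}(k)|}=q^{v(n-v)}\prod_{i=0}^{v-1}(q^n-q^i).
\end{equation}
By \eqref{eq:piN}, the quotient of $\pi_{n-v}$ by $|\GL_n(k)|q^{-mn^2}$ is therefore $s_{n-v}(q)$ times a nonzero rational function of $q$ and $q^n$. After clearing denominators, a nontrivial linear relation would give
\[
\sum_{v=0}^{v_0}R_v(q,q^n)\,s_{n-v}(q)=0\qquad(n\ge n_0)
\]
with polynomials $R_v\in\Q[q,X]$ not all zero.

Let $t$ be the least total degree occurring in the power series $R_v(e^x,e^y)$, and let $H_v(x,y)$ be their homogeneous parts of degree $t$. Substitute $q=e^h$ and take the coefficient of $h^{t+a}$. By Theorem \ref{th:MR} we get
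\begin{equation}\label{eq:rec}
\sum_{v=0}^{v_0}p_v(n)\,\nu_{n-v}=0\qquad(n\ge n_0),
\end{equation}
where the polynomials $p_v(n)=H_v(1,n)$ are not all zero. We show that this is impossible.

Suppose $\Gamma=\mathrm F_m$. Fix $v$, and choose distinct primes $\ell_w>v_0$ for $w\in\{0,\dots,v_0\}\setminus\{v\}$. By Dirichlet's theorem there are infinitely many $n$ such that $n-v$ is prime and $n\equiv w\pmod{\ell_w^2}$ for all $w\neq v$. For these $n$ we have $\nu_{n-w}=0$ for $w\ne v$ and $\nu_{n-v}\ne0$. Hence $p_v=0$.

Suppose $\Gamma=\Upsilon_m$. Multiplying \eqref{eq:rec} by $\prod_w(n-w)$ and renaming the polynomials, we may replace $\nu_N$ by $N\nu_N=\sum_{e\ge1}\theta^{(e)}_N$. Here $\theta^{(e)}_N=\mu(e)m^{N/e}$ if $e\mid N$, and $\theta^{(e)}_N=0$ otherwise. We claim that
\[
S_e(n):=\sum_vp_v(n)\,\theta^{(e)}_{n-v}
\]
vanishes for every $e$ and every $n\ge n_0$. Assume this for all smaller $e$. Then $S_e(n)=-\sum_{e'>e}S_{e'}(n)=O(n^cm^{n/(e+1)})$ for some $c$. On each residue class modulo $e$, the function $S_e(n)$ is $m^{n/e}$ times a polynomial in $n$. That polynomial must be zero, which proves the claim. Now take a prime $e>v_0$. For $n\equiv v\pmod e$ we have $S_e(n)=-p_v(n)m^{(n-v)/e}$. Hence $p_v=0$.
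\end{proof}

\section{Marked molds}

In this section $\pi$ and $\chi$ are as in \eqref{eq:T}.

\begin{definition}
Let $r,u\ge0$, $U=k^u$ and $W=k^r\oplus U$. Let $e_1,\dots,e_r$ be the projections of $W$ onto the coordinate lines of $k^r$, and let $e_0$ be the projection onto $U$. An \emph{$r$-marked mold} is a subalgebra $A\subseteq\End(W)$ which contains $e_0,\dots,e_r$, and in which these idempotents are central modulo the radical. Its \emph{type} is $\tau=(u,b,(c_{ij})_{0\le i<j\le r})$, where
\[
b=\dim e_0Ae_0,\qquad c_{ij}=\dim e_iAe_j+\dim e_jAe_i .
\]
Its \emph{weight} is
\[
w(A)=\chi(C(A))\,\pi\bigl(A/(e_1,\dots,e_r)\bigr),
\]
where $(e_1,\dots,e_r)$ is the two-sided ideal generated by the marks. We write $F_r(\tau)\in\mathcal F$ for the sum of the weights of all $r$-marked molds of type $\tau$. We allow types with arbitrary integer entries, provided $u\ge0$; an empty sum is $0$.
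\end{definition}

Thus $F_0(n,d)=T_{n,d}$. Let $J=\rad A$. The centrality condition means that $e_iAe_j\subseteq J$ for $i\ne j$, and it gives
\[
A/J=k^r\times(e_0Ae_0/e_0Je_0).
\]

\begin{definition}
Let $A\subseteq\End(k^r\oplus k\oplus U)$ be an $(r+1)$-marked mold, and let $N\ge1$. Its \emph{inflation} $A^{[N]}\subseteq\End(k^r\oplus k^N\oplus U)$ is obtained by replacing the last marked line by $k^N$. For $i,j\ne r+1$ its blocks are
\[
e_iAe_j,\qquad k^N\otimes e_{r+1}Ae_j,\qquad e_iAe_{r+1}\otimes(k^N)^\ast,\qquad \M_N(k).
\]
We regard it as an $r$-marked mold with unmarked part $k^N\oplus U$.
\end{definition}

Let $e$ be the projection onto $k^N$. The left $\M_N(k)$-submodules of $k^N\otimes E$ are the spaces $k^N\otimes E'$ with $E'\subseteq E$, and similarly on the right. Moreover, the radical of $A^{[N]}$ and its square are obtained from $J$ and $J^2$ by the same inflation of blocks. It follows that $A\mapsto A^{[N]}$ is a bijection onto the set of those $r$-marked molds which contain the block $\M_N(k)$ and in which $e$ is central modulo the radical. An endomorphism commuting with $A^{[N]}$ is scalar on $k^N$, so
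\begin{equation}\label{eq:cent}
C(A^{[N]})\cong C(A).
\end{equation}

Suppose that $A$ has type $\tau=(u,b,(c_{ij}))$, and put $n=N+u$. The type $\tau[n]=(n,b',(c'_{ij}))$ of $A^{[N]}$ is given by
\begin{equation}\label{eq:type}
\begin{aligned}
b'&=n^2-(2u-c_{0,r+1})\,n+(u^2-uc_{0,r+1}+b),\\
c'_{0i}&=c_{i,r+1}\,n+(c_{0i}-uc_{i,r+1})\qquad(1\le i\le r),\\
c'_{ij}&=c_{ij}\qquad(1\le i<j\le r).
\end{aligned}
\end{equation}
We use these formulas to define $\tau[n]$ for every $\tau$. They show that for each $v\ge0$ there is exactly one type $\tau_v$ with first entry $v$ such that $\tau_v[n]=\tau[n]$ as polynomials in $n$. Note that $\tau_u=\tau$.

\begin{lemma}\label{lem:weight}
Let $\pi=\pi_\Gamma$, and let $A$ be an $(r+1)$-marked mold with unmarked part of dimension $u$. There is a polynomial $R_A(Z)\in\Z[Z]$, with constant term $1$ and degree at most $2(m-1)u$, such that
\[
w(A^{[N]})=\pi_N\,w(A)\,R_A(q^{-N})\qquad\text{for all }N>u.
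\]
\end{lemma}

\begin{proof}
Let $f$ be an idempotent of an algebra $B$ which is central modulo $I=\rad B$, and put $f'=1-f$. Then $B/(f)=f'Bf'/f'IfIf'$. The radical of this quotient, modulo its square, is $f'(I/I^2)f'$.

Put $J=\rad A$, $\Omega=J/J^2$ and $\bar B=e_0Ae_0/e_0Je_0$. We apply the above to
\[
D=A/(e_1,\dots,e_{r+1}),\qquad D'=A^{[N]}/(e_1,\dots,e_r).
\]
The algebra $D$ has semi-simple quotient $\bar B$ and bimodule $e_0\Omega e_0$. Since $e_{r+1}Je_{r+1}=0$, the algebra $D'$ has semi-simple quotient $\M_N(k)\times\bar B$ and bimodule
\[
e_0\Omega e_0\ \oplus\ (k^N\otimes e_{r+1}\Omega e_0)\ \oplus\ (e_0\Omega e_{r+1}\otimes(k^N)^\ast).
\]
We have $\dim\bar B\le u^2<N^2$, so $\pi_\Gamma(\M_N(k)\times\bar B)=\pi_N\pi_\Gamma(\bar B)$ by Lemma \ref{lem:product}. In Lemma \ref{lem:gaschutz}, the summand $e_0\Omega e_0$ contributes the same factors for $D$ and for $D'$.

Let $S$ be a simple constituent of the right $\bar B$-module $e_{r+1}\Omega e_0$, with multiplicity $a$ and endomorphism field $K$. The simple bimodule $k^N\otimes S$ has endomorphism field $K$. It has no nonzero central element, because $e$ acts as $1$ on the left and as $0$ on the right. So it contributes
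\[
\prod_{t=0}^{a-1}\bigl(1-|K|^tZ^{(m-1)\dim S}\bigr),\qquad Z=q^{-N}.
\]
The same applies to the left module $e_0\Omega e_{r+1}$. Let $R_A$ be the product of all these factors. Each of the two modules has dimension at most $u$, which gives the bound on the degree. The assertion now follows from \eqref{eq:cent}.
\end{proof}

Next we show that every mold of small codimension is an inflation.

\begin{lemma}\label{lem:large}
Let $C\ge1$ and $n\ge8C$, and let $B\subseteq\M_n(k)$ be a subalgebra of codimension at most $Cn$. Then the $B$-module $k^n$ has a composition factor $S$ of dimension $N\ge n-2C$. It is the only composition factor of dimension greater than $n/2$, it occurs once, and $B\to\End_k(S)$ is surjective.
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_t$ be the dimensions of the factors of a composition series, and let $N$ be the largest. Since $B$ preserves the series,
\[
Cn\ge\sum_{i<j}n_in_j=\frac12\Bigl(n^2-\sum_in_i^2\Bigr)\ge\frac{n(n-N)}2 .
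\]
Hence $N\ge n-2C\ge3n/4$. The image of $B$ in $\End_k(S)$ has dimension $N^2/f$, where $f=[\End_B(S):k]$. If $f\ge2$, then $B$ has codimension at least $N^2/2\ge9n^2/32>Cn$. So $f=1$.
\end{proof}

\begin{proposition}\label{prop:formula}
Let $\tau=(u,b,(c_{ij}))$ be a type with $r+1$ marks, and put $\kappa=2u-c_{0,r+1}$. There are integers $v_0\ge u$ and $n_0>2v_0+1$, independent of $q$, such that for all $n\ge n_0$
\begin{equation}\label{eq:formula}
F_r(\tau[n])=\sum_{v=0}^{v_0}G_v(q^n)\sum_{A\text{ of type }\tau_v}w(A^{[n-v]}).
\end{equation}
Here $G_v$ is the Laurent polynomial
\[
G_v(X)=\frac{q^{-v(\kappa-v)}}{|\GL_v(k)|}\,X^{\kappa-v}\prod_{i=0}^{v-1}(X-q^i).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:type} there is an integer $C\ge\max(u,1)$ with $n^2-b'\le Cn$ for all $n\ge1$. Put $v_0=2C$. Only finitely many types with $r+1$ marks and first entry at most $v_0$ can occur, and a finite list of them can be given independently of $q$. Choose $n_0\ge8C$ so large that, for $\sigma$ in this list and $n\ge n_0$, the numerical equality $\sigma[n]=\tau[n]$ forces $\sigma$ to be one of the $\tau_v$.

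Let $A'$ be an $r$-marked mold of type $\tau[n]$. Apply Lemma \ref{lem:large} to its unmarked corner $B=e_0A'e_0\subseteq\M_n(k)$. We get a simple factor $\End_k(S)$ of $B/\rad B$ of size $N=n-v$, with $v\le v_0$. Call an idempotent $e\in B$ \emph{admissible} if it lifts the identity of this factor.

An admissible $e$ acts as $1$ on $S$ and as $0$ on all other composition factors. So $ek^n$ has dimension $N$ and $eBe=\End(ek^n)$. Also $e$ is central modulo $\rad A'$. After a choice of bases of $ek^n$ and $(1-e)k^n$, we therefore have $A'=A^{[N]}$ for a unique $(r+1)$-marked mold $A$. By the choice of $n_0$, the type of $A$ is $\tau_v$.

Conversely, take a decomposition of $k^n$ into subspaces of dimensions $N$ and $v$, with a basis fixed in each, and a mold $A$ of type $\tau_v$. Then $A^{[N]}$ has type $\tau[n]$, and the projection onto the first subspace is admissible because $N>n/2$. So the pairs $(A',e)$ with a given $v$ correspond bijectively to the pairs consisting of such a decomposition and a mold of type $\tau_v$. By \eqref{eq:GL}, the number of decompositions is
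\[
\frac{q^{vN}}{|\GL_v(k)|}\prod_{i=0}^{v-1}(q^n-q^i).
\]

It remains to count the admissible idempotents of a fixed $A'$. Put $I=\rad B$. They form one orbit under conjugation by $1+I$. The stabilizer of $e$ is $1+eIe+(1-e)I(1-e)$, and both $eB(1-e)$ and $(1-e)Be$ lie in $I$. Hence their number is
\[
|eB(1-e)|\cdot|(1-e)Be|=q^{N(2v-\kappa)},
\]
since the entry $c_{0,r+1}$ of $\tau_v$ is $2v-\kappa$. Dividing the number of decompositions by this number gives $G_v(q^n)$.
\end{proof}

\begin{example}
Take $\pi=\chi=1$, $r=0$ and $u=b=c_{01}=1$. Then $\kappa=1$, only $v=1$ contributes, and $F_1(\tau)=2$. For large $n$ we obtain $2(q^n-1)/(q-1)$ subalgebras of dimension $n^2-n+1$. These are the stabilizers of lines and of hyperplanes.
\end{example}

\begin{theorem}\label{th:marked}
For every $r$ and every type $\tau$ with $r$ marks, $F_r(\tau)$ lies in the $\Q(q)$-span of the functions $T_{n,d}$.
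\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $\tau$ have $r+1$ marks. It suffices to express $F_{r+1}(\tau)$ as a linear combination of the $F_r(\tau[n])$.

First let $\pi=1$. By \eqref{eq:cent} and \eqref{eq:formula},
\[
F_r(\tau[n])=\sum_{v=0}^{v_0}G_v(q^n)\,F_{r+1}(\tau_v)\qquad(n\ge n_0).
\]
The lowest term of $G_v$ has degree $\kappa-v$. So the $G_v$ are linearly independent over $\Q(q)$, and hence so are the sequences $(G_v(q^n))_{n\ge n_0}$. We can therefore choose $v_0+1$ values of $n$ for which the matrix $(G_v(q^n))$ is invertible over $\Q(q)$. Solving the system gives $F_{r+1}(\tau_u)=F_{r+1}(\tau)$.

Now let $\pi=\pi_\Gamma$. Insert Lemma \ref{lem:weight} into \eqref{eq:formula}, and expand in powers of $q^n$. With $j_0=\kappa-v_0-2(m-1)v_0$, we get
\[
F_r(\tau[n])=\sum_{v=0}^{v_0}\ \sum_{j=j_0}^{\kappa}\pi_{n-v}\,q^{jn}\,y_{v,j}\qquad(n\ge n_0),
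\]
where the functions $y_{v,j}\in\mathcal F$ do not depend on $n$. The Laurent polynomial $G_v$ has top degree $\kappa$, and each $R_A$ has constant term $1$. Hence
\[
y_{v,\kappa}=\frac{q^{-v(\kappa-v)}}{|\GL_v(k)|}\,F_{r+1}(\tau_v).
\]
By Proposition \ref{prop:indep}, we can choose finitely many $n$ for which the coefficients $\pi_{n-v}q^{jn}$ form an invertible matrix over $\Q(q)$. So every $y_{v,j}$ is a linear combination of the $F_r(\tau[n])$. Taking $(v,j)=(u,\kappa)$ completes the induction.
\end{proof}

\section{Points and lines}

\begin{definition}
Let $\mathcal P$ and $\mathcal L$ be disjoint finite sets, and let $\mathcal I,\mathcal J\subseteq\mathcal P\times\mathcal L$. We denote by $Z(\mathcal I,\mathcal J)$ the scheme over $\Z$ of families of points $(Q_i)_{i\in\mathcal P}$ and lines $(Q_j)_{j\in\mathcal L}$ in $\mathbb P^2$ such that $Q_i$ lies on $Q_j$ for $(i,j)\in\mathcal I$, and $Q_i$ lies on $Q_j$ in no fibre for $(i,j)\in\mathcal J$. We view the $Q_i$ and $Q_j$ as subbundles of $\mathcal O^3$ of ranks $1$ and $2$.
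\end{definition}

\begin{proposition}\label{prop:incidence}
For every $\mathcal I$ there are $r$ and a type $\tau$ such that
\[
F_r(\tau)=2\,\pi(\F_q)\cdot\#Z(\mathcal I,\emptyset)(\F_q).
\]
\end{proposition}

\begin{proof}
Identify $\{1,\dots,r\}$ with $\{1\}\sqcup\mathcal P\sqcup\mathcal L$, the points being listed before the lines. Take $u=3$, $b=1$ and
\[
c_{01}=3,\qquad c_{0i}=1\ (i\in\mathcal P),\qquad c_{0j}=2\ (j\in\mathcal L).
\]
For $1\le i<j$, put $c_{ij}=1$ if $(i,j)\in\mathcal I$, and $c_{ij}=0$ otherwise.

Let $A$ be a marked mold of this type. For $i\ge1$ put $Q_i=e_0Ae_i\subseteq U$ and $Q_i'=e_iAe_0\subseteq U^\ast$. The product of nonzero elements of $Q_i$ and $Q_i'$ would be an operator of rank $1$ in $e_0Ae_0=k\cdot1_U$. So $Q_i=0$ or $Q_i'=0$. In particular exactly one of $Q_1=U$ and $Q_1'=U^\ast$ holds. Transposition preserves the type and exchanges these two cases.

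Assume $Q_1=U$. For $i\ge2$ we have $Q_i'Q_1\subseteq e_iAe_1=0$, so $Q_i'=0$. Thus the $Q_i$ are points and lines of $\mathbb P(U)$. If $i,j\ge1$ and $e_iAe_j\ne0$, then $Q_i\subseteq Q_j$. For $(i,j)\in\mathcal I$, dimensions therefore force $e_jAe_i=0$ and $e_iAe_j\neq0$, so $Q_i\subset Q_j$. Hence $A$ is determined by a point of $Z(\mathcal I,\emptyset)(\F_q)$. Conversely, for any such point these blocks form a subalgebra. Its off-diagonal blocks form a nilpotent ideal, so it is a marked mold.

An element of $C(A)$ acts by a scalar $\lambda_i$ on the $i$-th marked line, and by an endomorphism $\varphi$ on $U$ with $\varphi|_{Q_i}=\lambda_i$. Since $Q_1=U$ and every $Q_i$ is nonzero, $C(A)=k$. Also $A/(e_1,\dots,e_r)=k$. The same two equalities hold for the transpose of $A$. So every mold of type $\tau$ has weight $\pi(k)$.
\end{proof}

The following lemma is von Staudt's classical construction. We need no genericity of the auxiliary points, so it holds over $\Z$ without any extra factor.

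\begin{lemma}\label{lem:staudt}
For every affine scheme $Y$ of finite type over $\Z$ there are $\mathcal I$ and $\mathcal J$ with a $\PGL_3$-equivariant isomorphism $Z(\mathcal I,\mathcal J)\cong\PGL_3\times Y$.
\end{lemma}

\begin{proof}
Write $Y$ as the scheme defined by equations $f_l=g_l$ in variables $x_1,\dots,x_p$, where the $f_l$ and $g_l$ have non-negative integer coefficients.

Begin with four points $O,E,H,V$ and six lines, one for each pair of points. Require each line to contain its two points and to avoid the other two. These configurations form a copy of $\PGL_3$. We normalize $O=(0,0)$ and $E=(1,1)$ in the affine plane, with $H$ and $V$ the horizontal and vertical points at infinity. Write $\langle t\rangle$ for the point $(t,t)$, so that $O=\langle0\rangle$ and $E=\langle1\rangle$. For each variable add a point lying on $OE$ and avoiding $HV$. It has the form $\langle x_i\rangle$ for a unique $x_i$.

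Given $\langle s\rangle$, $\langle t\rangle$ and $\langle c\rangle$, we construct $\langle st+c\rangle$ in four steps.
\begin{enumerate}
\item The join of $\langle s\rangle$ and $H$ meets $EV$ in $(1,s)$. The join of this point and $O$ meets $HV$ in the point of slope $s$.
\item The join of $\langle c\rangle$ and $H$ meets $OV$ in $(0,c)$. The join of this point and the point of slope $s$ is the line $y=sx+c$.
\item This line meets the join of $\langle t\rangle$ and $V$ in $(t,st+c)$.
\item The join of $(t,st+c)$ and $H$ meets $OE$ in $\langle st+c\rangle$.
\end{enumerate}
Over any ring, each join here involves two points which are distinct in every fibre, and each meet involves two lines which are distinct in every fibre. So each new point or line is uniquely determined by its two incidences, and adding it does not change the configuration scheme.

By repeating this operation we construct all $\langle f_l\rangle$ and $\langle g_l\rangle$. Finally we require $\langle f_l\rangle$ to lie on the join of $\langle g_l\rangle$ and $H$. This is the equation $f_l=g_l$.
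\end{proof}

\section{The number of representations}

\begin{theorem}\label{th:main}
Let $\Num^\ast$ be one of the five families. For every scheme $Y$ of finite type over $\Z$, the function $\#Y(\F_q)$ lies in the $\Q(q)$-span of the $\Num^\ast_{n,d}$ in $\mathcal F$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:five}, this span is the span $\mathcal V$ of the $T_{n,d}$ for suitable $\pi$ and $\chi$. The function $\pi(\F_q)$ is $1$ or $(1-q^{-1})^m$. By Theorem \ref{th:marked} and Proposition \ref{prop:incidence}, $\mathcal V$ therefore contains $\#Z(\mathcal I,\emptyset)(\F_q)$ for every $\mathcal I$.

We may assume that $Y$ is affine, since it is a finite disjoint union of locally closed affine subschemes. Choose $\mathcal I$ and $\mathcal J$ as in Lemma \ref{lem:staudt}. Inclusion and exclusion give
\[
|\PGL_3(\F_q)|\cdot\#Y(\F_q)=\sum_{\mathcal J'\subseteq\mathcal J}(-1)^{|\mathcal J'|}\,\#Z(\mathcal I\cup\mathcal J',\emptyset)(\F_q).
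\]
The right-hand side lies in $\mathcal V$.
\end{proof}

We say that a function of $q$ is \emph{polynomial on residue classes} if there is a modulus $M$ such that, on each class modulo $M$, it agrees with a polynomial for all large $q$.

\begin{corollary}\label{cor:porc}
Each of the five families contains a function which is not polynomial on residue classes.
\end{corollary}

\begin{proof}
Suppose not, and apply Theorem \ref{th:main} to $Y=\operatorname{Spec}\Z[x]/(x^3-2)$. Then for some $M$ divisible by $3$, the number of cube roots of $2$ in $\F_p$ is a rational function of $p$ for all large primes $p\equiv1\pmod M$. But $\sqrt[3]2$ does not lie in the abelian field $\Q(\zeta_M)$. By Chebotarev's theorem, the values $0$ and $3$ both occur for infinitely many such $p$. No rational function has this property.
\end{proof}

For a separated scheme $X$ of finite type over $\Z$, let $H(X)\in\Z[x,y]$ be the virtual Hodge polynomial of $X_{\mathbb C}$, normalized by $H(\mathbb A^1)=xy$.

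\begin{corollary}\label{cor:hodge}
For every separated scheme $Y$ of finite type over $\Z$, the polynomial $H(Y)$ is a $\Q(xy)$-linear combination of the polynomials $H(\Rep_n(\Gamma)_{{\rm rk}\,d})$. It is also such a combination of the $H(\Mold_{n,d})$. In particular, each of these two families has a member which is not a polynomial in $xy$.
\end{corollary}

\begin{proof}
We use Katz's theorem \cite{Katz}: two separated schemes of finite type over $\Z[1/M]$ with the same number of points over every finite field of characteristic prime to $M$ have the same virtual Hodge polynomial.

Take the relation of Theorem \ref{th:main} for $\Num^{\rm rep}$ or $\Num^{\rm mold}$, and let $M$ be divisible by the finitely many exceptional $q$. Clear denominators, and move the negative terms to the other side. Each side now counts the points of a disjoint union of products of the given schemes with affine spaces. Katz's theorem gives the same relation among virtual Hodge polynomials, with $xy$ in place of $q$.

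For the last assertion, take $Y$ whose complex fibre is an elliptic curve with one point removed. Then $H(Y)=xy-x-y\notin\Q(xy)$.
\end{proof}

\section{The moduli of molds}

We now use the algebras of Proposition \ref{prop:incidence} in families, after inflating all the marks.

\begin{theorem}\label{th:moduli}
Let $Y$ be an affine scheme of finite type over $\Z$. There are $n,d$ and a $\PGL_n$-stable open subscheme $\mathcal U\subseteq\Mold_{n,d}$ with the following properties.
\begin{enumerate}
\item There is a smooth surjective invariant morphism $\mathcal U\to Y$ whose geometric fibres are the $\PGL_n$-orbits.
\item Let $\Rep_{\mathcal U}$ be the inverse image of $\mathcal U$ in $\Rep_n(\Gamma)_{{\rm rk}\,d}$. Then $\PGL_n$ acts freely on $\Rep_{\mathcal U}$, and the algebraic space $\Rep_{\mathcal U}/\PGL_n$ is smooth and surjective over $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
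Choose $\mathcal I,\mathcal J$ as in Lemma \ref{lem:staudt}, and $r$, $c_{0i}$ as in the proof of Proposition \ref{prop:incidence}. Choose distinct integers $N_1,\dots,N_r\ge3$, and put
\[
n=3+\sum_iN_i,\qquad d=1+\sum_i(N_i^2+c_{0i}N_i)+\sum_{(i,j)\in\mathcal I}N_iN_j .
\]

Consider a mold $A$ of degree $n$ on a scheme $S$, together with orthogonal idempotents $e_0,\dots,e_r\in A$ of sum $1$. Require the bundles $V_i=e_i\mathcal O_S^n$ to have ranks $3,N_1,\dots,N_r$. Require further that, for $i,j\ge1$,
\[
\begin{gathered}
\operatorname{rank}e_0Ae_0=1,\qquad \operatorname{rank}e_iAe_i=N_i^2,\qquad \operatorname{rank}e_0Ae_i=c_{0i}N_i,\\
\operatorname{rank}e_iAe_j=N_iN_j\quad\text{for }(i,j)\in\mathcal I,
\end{gathered}
\]
and that all other blocks vanish. Then $e_iAe_i=\End(V_i)$ for $i\ge1$. So $e_0Ae_i=Q_i\otimes V_i^\ast$ for a subbundle $Q_i\subseteq V_0$ of rank $c_{0i}$. Closure under multiplication is equivalent to $Q_i\subseteq Q_j$ for $(i,j)\in\mathcal I$. Finally impose the open conditions given by $\mathcal J$.

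Let $\widetilde{\mathcal U}$ be the scheme of these data. Put $L=\GL_3\times\prod_i\GL_{N_i}$, and let $L'$ be the kernel of $L\to\PGL_3$. By the above description and Lemma \ref{lem:staudt},
\[
\widetilde{\mathcal U}\cong\GL_n\times^LZ(\mathcal I,\mathcal J)\cong(\GL_n/L')\times Y .
\]
The projection $\widetilde{\mathcal U}\to Y$ is smooth, surjective and invariant, and its geometric fibres are orbits.

The forgetful morphism $\widetilde{\mathcal U}\to\Mold_{n,d}$ is smooth. Indeed, complete systems of orthogonal idempotents lift modulo nilpotent ideals, and the remaining conditions can be checked on points. Let $\mathcal U$ be its image, which is open and stable.

Suppose that $(e_i)$ and $(e_i')$ are two such systems in the same mold $A$ on $S$. At each geometric point, the semi-simple quotient of $A$ is a product of matrix algebras of the distinct sizes $1,N_1,\dots,N_r$. So $e_i$ and $e_i'$ lift the same central idempotent there. Hence $g=\sum_ie_i'e_i$ is a unit of $A$, and $ge_ig^{-1}=e_i'$. The two systems therefore have the same image in $Y(S)$. By descent along the smooth surjection $\widetilde{\mathcal U}\to\mathcal U$, we obtain a morphism $\mathcal U\to Y$ with the properties in (1).

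We turn to (2). The computation of the centralizer in Proposition \ref{prop:incidence} is valid over any base. It shows that only scalars commute with a mold in $\mathcal U$. So $\PGL_n$ acts freely on $\Rep_{\mathcal U}$, and the quotient is an algebraic space.

By \eqref{eq:smooth}, the morphism $\Rep_{\mathcal U}\to\mathcal U$ is smooth. To see that it is surjective, it suffices to show $\pi_\Gamma(A)>0$ for every mold $A$ coming from a point of $\widetilde{\mathcal U}$ over a finite field $k$. Each $\M_{N_i}(k)$ is generated by two units, namely a cyclic permutation matrix and $1+E_{12}$. So $\pi_\Gamma(A/\rad A)>0$ by Lemma \ref{lem:product}. Each simple bimodule occurring in Lemma \ref{lem:gaschutz} has endomorphism field $k$, dimension at least $3$ and multiplicity at most $3$. Since $m\ge2$, all the factors in that lemma are positive.

Thus $\Rep_{\mathcal U}\to Y$ is smooth and surjective. The same follows for the quotient, over which $\Rep_{\mathcal U}$ is a $\PGL_n$-torsor.
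\end{proof}

\begin{corollary}
Every singularity of finite type over $\Z$ occurs, up to smooth morphisms, on some $\Mold_{n,d}$ and on some $\Rep_n(\Gamma)_{{\rm rk}\,d}$. For every prime $p$ there is a representation of $\Gamma$ in characteristic $p$ whose mold lifts neither modulo $p^2$ nor to characteristic $0$.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem \ref{th:moduli}. For the second, take $Y=\operatorname{Spec}\F_p$. Then $p=0$ on the nonempty open subscheme $\mathcal U$, so a point of $\mathcal U$ cannot be lifted to a local ring in which $p\ne0$.
\end{proof}

\end{document}
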